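\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\sP{{\sf P}}
\def\sE{{\sf E}}
\def\T{{\mathbb T}}
\def\G{{\cal G}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\d{\,\mathrm{d}}
\def\rt{\varnothing}
\newcommand{\pa}[1]{{\buildrel\leftarrow\over{#1}}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf A local limit theorem for diffusive and}
\medskip
\centerline{\Large\bf subdiffusive biased walks on trees}

\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
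\noindent{\slshape\bfseries Summary.} We determine the quenched law of the position at time $n$ of a null recurrent randomly biased walk on a Galton--Watson tree, for every value $\kappa\in(1,\infty]$ of its characteristic exponent. The approximation holds almost surely, in total variation and generation by generation. For $\kappa\ge2$, the law is the reversible measure multiplied by a Gaussian function of the height. In particular, the critical walk with constant bias samples a generation asymptotically uniformly. For $\kappa<2$, no function of the height suffices: the probability of a vertex depends on the traps along its ancestral line, and in the non-lattice case we identify this dependence as an explicit Poisson functional.

}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(A_1,\dots,A_\nu)$ be a random vector of positive numbers, with finite random length $\nu\ge0$ and $\E(\nu)>1$. Independent copies of it generate a Galton--Watson tree $\T$ with root $\rt$, in which every vertex $x\ne\rt$ carries a mark $A(x)$. We write $|x|$ for the generation of $x$, $\pa x$ for its parent, and $\rt=x_0<x_1<\dots<x_{|x|}=x$ for its ancestral line. The root is given a parent $\rt_*\notin\T$. Put
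$$
c(x):=\prod_{j=1}^{|x|}A(x_j),\qquad \mu(x):=c(x)+\sum_{y:\,\pa y=x}c(y).
$$
The randomly biased walk $(X_n)$ starts from $\rt$. From $x\in\T$ it jumps to $\pa x$ with probability $c(x)/\mu(x)$ and to a child $y$ with probability $c(y)/\mu(x)$. From $\rt_*$ it jumps to $\rt$. The measure $\mu$, with $\mu(\rt_*):=1$, is reversible. We denote by $\omega$ the marked tree, by $\P$ its law, by $\P^*$ this law conditioned on survival, by $P_\omega$ the quenched law of the walk, and by $\p$ the annealed law.

Let $\psi(t):=\log\E(\sum_{i=1}^\nu A_i^t)$. We assume that $\psi$ is finite at some $t>1$ and that
\begin{equation}\label{hyp1}
\psi(1)=0,\qquad \psi'(1)<0.
\end{equation}
The walk is then null recurrent on survival (Lyons and Pemantle \cite{LP}, Faraud \cite{Far}). With $\kappa:=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$, we also impose the moment conditions of Hu \cite{Hu}:
\begin{equation}\label{hyp2}
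\E\Big[\Big(\sum_{i=1}^\nu A_i\Big)^{\kappa\wedge2}\Big]<\infty,
\qquad\hbox{and}\qquad
\E\Big[\sum_{i=1}^\nu A_i^\kappa\log_+A_i\Big]<\infty\quad\hbox{if }\kappa\le2.
\end{equation}
The environment is called non-lattice if there is no $d>0$ such that, almost surely, all the $\log A_i$ belong to $d\mathbb Z$. The martingale $M_k:=\sum_{|x|=k}c(x)$ converges to a limit $M$, which has mean one and is positive $\P^*$-a.s. Generation $k$ has $\mu$-mass $M_k+M_{k+1}$. On survival, we denote by $\mu_k$ the restriction of $\mu$ to this generation, normalized to be a probability measure.

Scaling limits of the height $|X_n|$ are known. Hu and Shi \cite{HS07} found the exponent $1-\max(1/\kappa,1/2)$. Convergence to reflected Brownian motion was proved by Peres and Zeitouni \cite{PZ} for constant bias, by Faraud \cite{Far} for large $\kappa$, and by A\"\i d\'ekon and de Raph\'elis \cite{AR} for $\kappa>2$. De Raph\'elis \cite{dR} treated non-lattice environments with $\kappa\le2$, where the limit is a stable height process. The last two papers also give the limit of the trace as a metric space. Limit theorems for the local times at the root and in a generation are due to Hu \cite{Hu} and Kagan \cite{Ka1,Ka2}.

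These results do not give the probability that the walk occupies a given vertex. In the slow regime $\psi(1)=\psi'(1)=0$, Hu and Shi \cite{HS16} proved that the quenched law of $X_n$ is close in total variation, in probability, to the equilibrium measure of a reflected walk. Under \eqref{hyp1}, the only local result that we know concerns the root: Hu \cite{Hu} obtained the asymptotics of $P_\omega(X_n=\rt)$ for $\kappa>2$, and its order of magnitude for $\kappa\le2$. Our purpose is to find the whole law of $X_n$.

The answer has two ingredients. The first is deterministic. Let $2\sigma$ be the duration of an excursion from $\rt_*$, and set
$$
b(\lambda):=1-\e(\ee^{-\lambda\sigma}),\qquad a(N):=N\,b(1/N).
$$
By \cite{Hu}, $a(N)$ is of order $N^{1-1/\kappa}$, $(N/\log N)^{1/2}$ or $N^{1/2}$ according as $\kappa<2$, $\kappa=2$ or $\kappa>2$. Let $(S_t)_{t\ge0}$ be the compound Poisson process of rate one whose jumps have the annealed law of $\sigma$. We use $\sP$ and $\sE$ for auxiliary variables such as $S$, the environment being fixed. Define
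$$
G_N(t):=\int_t^\infty\sP(S_s=N)\d s .
$$

The second ingredient is attached to the ancestral line of $x$. Let $({\cal N}(y))_{y\in\T}$ be independent standard complex Gaussian variables, with $\sE|{\cal N}(y)|^2=1$. Then $Z(y):=\sum_{z\le y}c(z)^{-1/2}{\cal N}(z)$ is the complex Gaussian free field of the network. Let $M(y)$ be the martingale limit of the marked subtree rooted at $y$, and put
\begin{equation}\label{tau}
\tau_x:=\sum_{y:\ \pa y\le x,\ y\not\le x}c(y)\,M(y)\,|Z(\pa y)|^2 .
\end{equation}
Finally, let $\T_n$ be the set of $x\in\T$ such that $(n-|x|)/2$ is a nonnegative integer. All the functions $q_n$ below are understood to vanish outside $\T_n$.

\begin{theorem}\label{t:main}
Assume \eqref{hyp1} and \eqref{hyp2}. For $x\in\T_n$, let
$$
q_n(x):=\frac{\mu(x)}{M}\ \sE\big[G_{(n-|x|)/2}(\tau_x)\big].
$$
Then $\P^*$-a.s., as $n\to\infty$,
\begin{equation}\label{llt}
\sum_{x\in\T}\big|P_\omega(X_n=x)-q_n(x)\big|
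\ +\ a(n)\,\sup_{k\ge0}\sum_{|x|=k}\big|P_\omega(X_n=x)-q_n(x)\big|\ \longrightarrow\ 0 .
\end{equation}
\end{theorem}

The form of $q_n$ changes at $\kappa=2$. To describe the change, let $d_{n,k}$ be the total variation distance between $P_\omega(X_n\in\cdot\mid|X_n|=k)$ and $\mu_k$. Here and in the next three statements, $k$ has the parity of $n$.

\begin{theorem}\label{t:gauss}
Assume \eqref{hyp1}, \eqref{hyp2} and $2\le\kappa\le\infty$. Let $s_n^2:=n/\E(M^2;M\le\sqrt n)$. Then $\P^*$-a.s., \eqref{llt} holds with
$$
q_n(x)=\frac{\mu(x)}{M}\,\sqrt{\frac2\pi}\ \frac1{s_n}\exp\Big(-\frac{|x|^2}{2s_n^2}\Big).
$$
In particular, $\max_{k\le Ks_n}d_{n,k}\to0$ for every $K>0$.
\end{theorem}

Summing over a generation gives a quenched local central limit theorem for $|X_n|$. No non-lattice condition is needed, even for $\kappa=2$.

For $0<\alpha<1$, let $({\cal S}_t)$ be the stable subordinator with $\sE\,\ee^{-\lambda{\cal S}_t}=\ee^{-t\lambda^\alpha}$. Its passage time $L_\alpha$ above level one has the Mittag-Leffler law of index $\alpha$. Put
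$$
\G_\alpha(t):=\alpha\,\sE(L_\alpha;\,L_\alpha>t).
$$

\begin{theorem}\label{t:poisson}
Assume \eqref{hyp1}, \eqref{hyp2} and $1<\kappa<2$. The following holds $\P^*$-a.s., for all sequences $k=k_n$ such that $k/a(n/2)\to h\in(0,\infty)$.

(i) We have $0<\liminf d_{n,k}\le\limsup d_{n,k}<1$.

(ii) Suppose that the environment is non-lattice. Then $\lambda^{-1/\kappa}b(\lambda)$ has a limit in $(0,\infty)$ as $\lambda\to0$, and \eqref{llt} holds with
$$
q_n(x)=\frac{\mu(x)}{M\,a(n/2)}\ \sE\big[\G_{1/\kappa}\big(b(2/n)\,\tau_x\big)\big].
$$
The law under $\mu_k$ of $x\mapsto M\,a(n/2)\,P_\omega(X_n=x)/\mu(x)$ converges to that of
\begin{equation}\label{F}
F_h:=\sE\Big[\G_{1/\kappa}\Big(\sum_j\xi_j{\bf e}_j\Big)\,\Big|\,(\xi_j)\Big],
\end{equation}
where $(\xi_j)$ is a Poisson process on $(0,\infty)$ with intensity $h\,\frac{\sin\pi(\kappa-1)}\pi\,\xi^{-\kappa}\d\xi$, and the ${\bf e}_j$ are independent standard exponential variables. Moreover,
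$$
d_{n,k}\to\frac{\sE|F_h-\sE F_h|}{2\,\sE F_h},\qquad a(n/2)\,P_\omega(|X_n|=k)\to2\,\sE F_h,
$$
and $h\mapsto\sE F_h$ is the density of $L_{1-1/\kappa}$.
\end{theorem}

Thus, given its height, the walk is asymptotically distributed according to its reversible measure if and only if $\kappa\ge2$. For $\kappa<2$, a typical ancestral line behaves like a one-dimensional environment of Kesten, Kozlov and Spitzer \cite{KKS} with exponent $\kappa-1$. The series $\sum\xi_j{\bf e}_j$ is the one found in the weak quenched limit theorems for such environments by Dolgopyat and Goldsheid \cite{DG}, Enriquez, Sabot, Tournier and Zindy \cite{ESTZ}, and Peterson and Samorodnitsky \cite{PS}. A single tree contains so many lines that the whole law of $F_h$ appears in almost every environment.

Biased walks on trees are used to sample vertices, as in Berretti and Sokal \cite{BS} and Sinclair and Jerrum \cite{SJ}. On a Galton--Watson tree with non-degenerate offspring law, Lyons, Pemantle and Peres \cite{LPP} showed that the transient walks with constant bias are far from uniform: their harmonic measure has smaller dimension than the boundary. At the critical bias the situation is the opposite.

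\begin{corollary}\label{c:unif}
Let $\E(\nu^2)<\infty$ and $A_i\equiv1/\E(\nu)$. Then $\P^*$-a.s., for every $K>0$ and uniformly in $1\le k\le K\sqrt n$, the total variation distance between $P_\omega(X_n\in\cdot\mid|X_n|=k,\,|X_{n+1}|=k-1)$ and the uniform law on generation $k$ tends to zero.
\end{corollary}

\section{Outline of the proof}\label{s:outline}

By reversibility, we study the walk from $x$ back to $\rt_*$. The Laplace transform of its duration is a product, along the line of $x$, of solutions of a concave recursion. We compare this duration with $S_{\tau_x}$, and a Fourier estimate turns the comparison into a local one.

We fix $\eta$ with $0<2\eta<\min(1,\kappa-1)$ and put $p:=1+\eta$, so that $\psi(p)<0$. The letters $C,c_1,c_2,\dots$ denote positive constants. The value of $C$ may change from line to line, and may depend on $\omega$ in almost sure statements. We write $f\asymp g$ when $f/g$ is bounded away from $0$ and $\infty$.

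Let $P_{y,\omega}$ be the law of the walk started from $y$, and let $2\sigma_y-1$ be the time it takes to reach $\pa y$. We identify $\sigma$ with $\sigma_\rt$. For $\mathrm{Re}\,\lambda\ge0$, set
$$
\beta_\lambda(y):=1-E_{y,\omega}\ee^{-\lambda\sigma_y},\qquad B_\lambda(y):=\sum_{z:\,\pa z=y}A(z)\beta_\lambda(z).
$$
We omit the vertex when it is the root. Decomposing into excursions from $y$ gives
\begin{equation}\label{rec}
E_{y,\omega}\ee^{-\lambda(\sigma_y-1)}=\frac1{1+B_\lambda(y)},\qquad
\beta_\lambda(y)=\frac{1-\ee^{-\lambda}+B_\lambda(y)}{1+B_\lambda(y)} .
\end{equation}
For $\lambda>0$ we have $\E B_\lambda=\E\beta_\lambda=b(\lambda)$, whence
\begin{equation}\label{square}
\E\frac{B_\lambda^2}{1+B_\lambda}=(1-\ee^{-\lambda})\,\E\frac1{1+B_\lambda},\qquad \E|\beta_\lambda-B_\lambda|\le2\lambda .
\end{equation}

We use the following results of Liu \cite{Liu} (part (i)) and Hu \cite[Proposition 2.2 and Lemma 4.1]{Hu} (parts (ii) and (iii)).

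\begin{fact}\label{f:hu}
(i) $\E(M^2)<\infty$ if $\kappa>2$, and $\P(M>z)\asymp z^{-\kappa}$ as $z\to\infty$ if $\kappa\le2$.

(ii) As $\lambda\to0$, we have $b(\lambda)\asymp\lambda^{1/\kappa}$ if $\kappa<2$, $b(\lambda)\asymp(\lambda/\log\frac1\lambda)^{1/2}$ if $\kappa=2$, and $b(\lambda)\sim(\lambda/\E(M^2))^{1/2}$ if $\kappa>2$.

(iii) $B_\lambda/b(\lambda)\to M$, $\P$-a.s.\ and in $L^p$. If $\kappa=2$, then $\E|B_\lambda/b(\lambda)-M|^p\le Cb(\lambda)^{2-p}$.
\end{fact}

By Doob's inequality, $M^*:=\sup_kM_k$ belongs to $L^p$.

The probability $P_{y,\omega}(\sigma_y-1=j)$ is a constant multiple of the $2j$-step return probability to $y$ of the walk killed at $\pa y$. The spectral theorem and recurrence therefore give a probability measure $m_y$ on $[0,1)$ such that
\begin{equation}\label{mix}
P_{y,\omega}(\sigma_y-1=j)=\int(1-s)s^j\,m_y(\mathrm ds),\qquad j\ge0 .
\end{equation}
Let $g_j:=P_{\rt_*,\omega}(X_{2j}=\rt_*)$. Let $\gamma_j$ be the same probability for the walk which draws a new environment at each visit to $\rt_*$. The latter walk is reversible too, for the measure $\delta_{\rt_*}+\P(\mathrm d\omega)\mu(x)$. Hence $(g_j)$ and $(\gamma_j)$ are moment sequences of measures on $[0,1]$, so they are nonincreasing and convex. They are the renewal sequences of the quenched and annealed laws of $\sigma$. Setting both equal to zero for $j<0$, we have
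$$
\sum_jg_j\ee^{-\lambda j}=\frac1{\beta_\lambda},\qquad
\sum_j\gamma_j\ee^{-\lambda j}=\frac1{b(\lambda)},\qquad
G_N(t)=\sE(\gamma_{N-S_t}).
$$

\begin{lemma}\label{l:taub}
As $j\to\infty$, $\gamma_j\asymp1/a(j)$ and $\p(\sigma>j)\asymp b(1/j)$. Moreover, $g_j/\gamma_j\to1/M$, $\P^*$-a.s., and $P_\omega(\sigma>j)/\p(\sigma>j)\to M$ in $L^1(\P)$.
\end{lemma}

\pf{Proof:} We use a standard Tauberian argument. Let $(y_j)$ and $(z_j)$ be nonnegative and nonincreasing, with $(y_j)$ convex. Write $\hat y(\lambda):=\sum_jy_j\ee^{-\lambda j}$. Suppose that, as $\lambda\to0$, $\hat y(\lambda)\asymp U(1/\lambda)$ with $U$ regularly varying of positive index, and $\hat z(\lambda)/\hat y(\lambda)\to\ell\in[0,\infty)$.

By monotonicity, $y_j+z_j\le CU(j)/j$. Also $\hat y(\delta/j)\le CU(j)+jy_j/\delta$, and a small fixed $\delta$ gives $y_j\asymp U(j)/j$. Along a subsequence of any given sequence, $y_{\lfloor tj\rfloor}/y_j$ and $z_{\lfloor tj\rfloor}/y_j$ converge for all $t>0$ to monotone functions $Y(t)$ and $\tilde Y(t)$. The function $Y$ is convex, hence continuous. By Potter's bounds \cite{BGT} and dominated convergence, $\tilde Y$ and $\ell Y$ have the same Laplace transform. They therefore coincide, and $t=1$ gives $z_j/y_j\to\ell$.

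By Fact \ref{f:hu} and \eqref{rec}, $\beta_\lambda/b(\lambda)\to M$ a.s. We apply the above to $(\gamma_j,g_j)$, and to $(\p(\sigma>j),P_\omega(\sigma>j))$, whose transforms are $b(\lambda)/(1-\ee^{-\lambda})$ and $\beta_\lambda/(1-\ee^{-\lambda})$. Scheff\'e's lemma gives the convergence in $L^1$.\qed

Let $\varphi(\theta)$ be either $b(\theta)$ or $\theta/b(\theta)=1/a(1/\theta)$. This function is increasing, and Fact \ref{f:hu} gives $K_0$ such that $\varphi(\theta/K_0)\le\varphi(\theta)/2$ on $(0,\pi]$. Splitting according to the dyadic size of $K\varphi(\theta)$, we get for all $\delta,\delta'>0$,
\begin{equation}\label{dyadic}
\sup_{K>0}\int_0^\pi\big(K\varphi(\theta)\big)^\delta\,\ee^{-\delta'K\varphi(\theta)}\,\frac{\mathrm d\theta}\theta<\infty .
\end{equation}
We also recall a consequence of Fourier inversion and integration by parts. If an integer-valued variable $Y$ has a characteristic function $\chi$ which is $C^1$ on $(0,2\pi)$, then
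\begin{equation}\label{fourier}
\sup_j\ j\,P(Y=j)\le\frac1\pi\int_0^\pi|\chi'(\theta)|\d\theta .
\end{equation}

\begin{lemma}\label{l:geom}
Let $\chi_y(\theta):=E_{y,\omega}\ee^{\ii\theta(\sigma_y-1)}$. There are numerical constants $C$ and $c_1\in(0,1)$ such that for $0<\theta\le\pi$,
\begin{equation}\label{chi}
|\chi_y'(\theta)|\le\frac C\theta\log(1+B_\theta(y)),\qquad
1-E_{y,\omega}\cos(\theta\sigma_y)\ge c_1P_{y,\omega}(\sigma_y>\lceil1/\theta\rceil).
\end{equation}
Furthermore,
\begin{equation}\label{Sj}
\sup_{t\ge0,\ j\ge1}\ j\,\sP(S_t=j)<\infty .
\end{equation}
\end{lemma}

\pf{Proof:} Uniformly in $s\in[0,1)$, both $|1-s\ee^{\ii\theta}|$ and $1-s\ee^{-\theta}$ are comparable to $1-s+\theta$. By \eqref{mix} and \eqref{rec},
$$
|\chi_y'(\theta)|\le\int\frac{s(1-s)}{|1-s\ee^{\ii\theta}|^2}\,m_y(\mathrm ds)
\le\frac C\theta\int\frac{s(1-\ee^{-\theta})}{1-s\ee^{-\theta}}\,m_y(\mathrm ds)
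=\frac C\theta\,\frac{B_\theta(y)}{1+B_\theta(y)} .
$$
The second inequality in \eqref{chi} follows by integrating
$$
s^{\lceil1/\theta\rceil}\le\ee^{-(1-s)/\theta}\le\frac{C\theta^2}{(1-s+\theta)^2}
\le C\,\frac{(1+s)(1-\cos\theta)}{|1-s\ee^{\ii\theta}|^2}
=C\,\mathrm{Re}\Big(1-\frac{(1-s)\ee^{\ii\theta}}{1-s\ee^{\ii\theta}}\Big).
$$
Now average \eqref{chi} over $\omega$ and use Lemma \ref{l:taub}. The derivative of $\sE\,\ee^{\ii\theta S_t}=\exp(-t(1-\e\,\ee^{\ii\theta\sigma}))$ has modulus at most $C\theta^{-1}tb(\theta)\ee^{-c_2tb(\theta)}$. So \eqref{Sj} follows from \eqref{dyadic} and \eqref{fourier}.\qed

Started from $x$, the walk reaches $\rt_*$ at time $|x|+1+2D$, where $D=\sum_{j=0}^{|x|}(\sigma_{x_j}-1)$ is a sum of independent variables. For $x\in\T_n$ and $N=(n-|x|)/2$, reversibility gives $P_\omega(X_n=x)=\mu(x)P_{x,\omega}(X_{n+1}=\rt_*)$. Taking $S$ independent of $Z$, we can therefore write
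\begin{equation}\label{H}
\begin{aligned}
P_\omega(X_n=x)&=\mu(x)H_N(x),&\qquad H_N(x)&:=\sum_{i=0}^Ng_i\,P_{x,\omega}(D=N-i),\\
q_n(x)&=\mu(x)\tilde H_N(x)/M,&\qquad \tilde H_N(x)&:=\sum_{i=0}^N\gamma_i\,\sP(S_{\tau_x}=N-i).
\end{aligned}
\end{equation}
Define
$$
u_\lambda(x):=E_{x,\omega}\ee^{-\lambda D}=\prod_{j=0}^{|x|}\frac1{1+B_\lambda(x_j)},\qquad v_t(x):=\sE\,\ee^{-t\tau_x}.
$$
The Laplace transform of $S_{\tau_x}$ is $v_{b(\lambda)}(x)$. Our main estimate is the following, where $\mu_k[\,\cdot\,]$ denotes integration in $x$.

\begin{proposition}\label{p:main}
Assume \eqref{hyp1} and \eqref{hyp2}. Write $a=a(N)$ and $b=b(1/N)$. The following holds $\P^*$-a.s.\ as $N\to\infty$, parts (i)--(iv) being uniform in $0\le k\le N$.

(i) For every integer $m\ge1$, $\mu_k\big[|u_{m/N}-v_{b(m/N)}|\big]\to0$.

(ii) $\mu_k[u_{1/N}+v_b]\le C\ee^{-c_3k/a}+CN^{-2}$.

(iii) $\mu_k\big[\sup_{j\ge N/2}P_{x,\omega}(D=j)\big]\le C/N$.

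(iv) If $\kappa\ge2$, then $a(N)\sim s_N$, this sequence is regularly varying of index $1/2$, and $\mu_k\big[|v_{mb}-\ee^{-mk/a}|\big]\to0$ for every integer $m\ge1$.

(v) Let $\kappa<2$, and consider any sequence of pairs $(N,k)$ with $k/a\to h\in(0,\infty)$. Along a subsequence, the $\mu_k$-law of $(v_{mb})_{m\ge1}$ converges to that of $\big(\prod_j(1+m\xi_j)^{-1}\big)_{m\ge1}$. Here $(\xi_j)$ is a Poisson process on $(0,\infty)$ with $\sum\xi_j<\infty$, whose intensity has unbounded support. In the non-lattice case, $\lambda^{-1/\kappa}b(\lambda)$ has a limit in $(0,\infty)$ and the intensity is that of Theorem \ref{t:poisson}.
\end{proposition}

We first deduce the results of the introduction from this proposition. On survival, the masses $M_k+M_{k+1}$ are bounded away from $0$ and $\infty$, so we pass freely between $\mu$ and $\mu_k$.

\pf{Proof of Theorem \ref{t:main}.} By Fact \ref{f:hu} and Lemma \ref{l:taub}, $g_i+\gamma_i\le C(N/i)^{2/3}/a$ for $1\le i\le N$. Let $0<\zeta\le1/2$. Denote by $H_N^\zeta$ and $\tilde H_N^\zeta$ the contributions of $i\le\zeta N$ to the sums in \eqref{H}. Proposition \ref{p:main} (iii) and \eqref{Sj} give, for $k\le N$,
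\begin{equation}\label{near}
\mu_k[H_N^\zeta]+\sup_x\tilde H_N^\zeta(x)\le\frac CN\sum_{i\le\zeta N}(g_i+\gamma_i)\le\frac{C\zeta^{1/3}}a+\frac CN .
\end{equation}
The remaining terms of $H_N+\tilde H_N$ add up to at most $C\min(1,\zeta^{-2/3}/a)\,(u_{1/N}+v_b)$. Taking $\zeta=\frac12(1+k/a)^{-6}$ and using Proposition \ref{p:main} (ii), we obtain
\begin{equation}\label{dom}
\mu_k[H_N+\tilde H_N]\le\frac C{a\,(1+k/a)^2}+\frac CN,\qquad k\le N.
\end{equation}

Now fix $\zeta$. Let $\iota$ be equal to $1$ on $[0,1-\zeta]$, to $0$ on $[1-\zeta/2,\infty)$, and affine in between. Interpolate $\gamma$ linearly and put $f_N(z):=a\,\iota(z)\,\gamma_{N(1-z)}$. These functions are supported in $[0,1]$ and uniformly bounded. They are uniformly Lipschitz because $\gamma$ is convex and nonincreasing. So they form a relatively compact subset of $C_0[0,\infty)$. The linear combinations of $\ee^{-mz}$, $m\ge1$, are dense in this space. Hence Proposition \ref{p:main} (i) yields
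$$
\sup_{k\le N}\mu_k\big[\,|E_{x,\omega}f_N(D/N)-\sE f_N(S_{\tau_x}/N)|\,\big]\to0 .
$$
Since $Mg_i/\gamma_i\to1$, we have, uniformly in $x$,
$$
|aMH_N-E_{x,\omega}f_N(D/N)|\le aMH_N^\zeta+o(1),\qquad
|a\tilde H_N-\sE f_N(S_{\tau_x}/N)|\le a\tilde H_N^\zeta .
$$
We use \eqref{near}, let $N\to\infty$ and then $\zeta\to0$. This gives
\begin{equation}\label{level}
a(N)\sup_{k\le N}\mu_k\big[|MH_N-\tilde H_N|\big]\to0 .
\end{equation}

For $k\le n^{2/3}$, the integer $N=(n-k)/2$ is equivalent to $n/2$. Thus \eqref{level} shows that each such generation contributes $o(1/a(n))$ to the first sum in \eqref{llt}, uniformly in $k$. By \eqref{dom}, the generations $Ka(n)<k\le n^{2/3}$ contribute at most $C/K+Cn^{-1/3}$ in total. Finally, $H_N+\tilde H_N\le\ee\,(u_{1/n}+v_{b(1/n)})$ for all $N\le n$. As $a(n)\le C\sqrt n$, Proposition \ref{p:main} (ii) bounds the total contribution of the generations $n^{2/3}<k\le n$ by $C/n$. These three estimates prove \eqref{llt}.\qed

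Before going on, consider the nonincreasing functions $\hat G_N(t):=aG_N(t/b)$. We have $\hat G_N(0)=a\gamma_N\asymp1$, and $|\hat G_N'(t)|=N\sP(S_{t/b}=N)\le C$ by \eqref{Sj}. The splitting used above gives
$$
\hat G_N(t)\le C\zeta^{-2/3}\ee^{-t}+C\zeta^{1/3}+Ca/N .
$$
So $(\hat G_N)$ is relatively compact in $C_0[0,\infty)$. Every limit point $\G$ is nonincreasing, with $\G(0)>0$, and along the corresponding subsequence,
\begin{equation}\label{profile}
a\tilde H_N(x)=\sE\,\G(b\tau_x)+o(1),\qquad\hbox{uniformly in }x.
\end{equation}

Suppose that $b(\cdot)$ is regularly varying of index $\alpha\in(0,1)$. Then $S_{t/b}/N$ converges in law to ${\cal S}_t$. Karamata's theorem gives $a\gamma_N\to1/\Gamma(\alpha)$, so $f_N(z)\to\iota(z)(1-z)^{\alpha-1}/\Gamma(\alpha)$ uniformly. Letting $\zeta\to0$ as before, we find that the only limit point is
\begin{equation}\label{Galpha}
\G(t)=\frac{\sE[(1-{\cal S}_t)^{\alpha-1};\,{\cal S}_t<1]}{\Gamma(\alpha)}=\int_t^\infty p_s(1)\d s=\G_\alpha(t).
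\end{equation}
Here $p_s$ is the density of ${\cal S}_s$. We used $\int_0^\infty p_s(z)\d s=z^{\alpha-1}/\Gamma(\alpha)$ and the fact that, by scaling, $L_\alpha$ has density $p_s(1)/(\alpha s)$. In particular, $\G_{1/2}(t)=\pi^{-1/2}\ee^{-t^2/4}$.

\pf{Proofs of Theorem \ref{t:gauss} and Corollary \ref{c:unif}.} Approximate $\G_{1/2}$ uniformly by linear combinations of $\ee^{-mz}$. Proposition \ref{p:main} (iv) and \eqref{profile} give
$$
\sup_{k\le N}\mu_k\big[|a\tilde H_N-\G_{1/2}(k/a)|\big]\to0 .
$$
For $k\le n^{2/3}$ and $N=(n-k)/2$, we have $a(N)\sim s_n/\sqrt2$. With \eqref{level}, this gives the required estimate in each of these generations. The tails of $P_\omega(X_n\in\cdot)$ were bounded in the previous proof, and those of the Gaussian function are clear. This proves \eqref{llt}. The assertion on $d_{n,k}$ follows because $q_n/\mu$ is constant on each generation and is of order $1/s_n$ for $k\le Ks_n$.

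In the corollary, $\kappa=\infty$. The probability of the step from $x$ to $\pa x$ is $c(x)/\mu(x)$, and $c(x)$ depends only on $|x|$. It suffices to multiply the terms of \eqref{llt} by this probability.\qed

\pf{Proof of Theorem \ref{t:poisson}.} Let $N=(n-k)/2$. Since $b(\cdot)$ is increasing and concave, $a(N)\sim a(n/2)$. Take a subsequence along which \eqref{profile} and Proposition \ref{p:main} (v) both hold. Given $(\xi_j)$, the Laplace transform of $Y:=\sum\xi_j{\bf e}_j$ at $m$ is $\prod_j(1+m\xi_j)^{-1}$. Approximating $\G$ by exponentials, we see that the $\mu_k$-law of the bounded function $x\mapsto\sE\,\G(b\tau_x)$ converges to that of $F:=\sE[\G(Y)\,|\,(\xi_j)]$. By \eqref{level}, $aMH_N$ differs from this function by $o(1)$ in $L^1(\mu_k)$. Hence $aMH_N$ has the same limit law, and
$$
d_{n,k}\to\frac{\sE|F-\sE F|}{2\,\sE F},\qquad a(n/2)P_\omega(|X_n|=k)\to2\,\sE F .
$$
We have $F>0$ a.s., because $\G(0)>0$ and, given $(\xi_j)$, $Y$ is arbitrarily small with positive probability. Also $F$ is arbitrarily small when some $\xi_j$ is large enough, an event of positive probability. So $F$ is not constant, and the limit of $d_{n,k}$ lies in $(0,1)$. Every subsequence has a further subsequence of this kind, which proves (i).

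In the non-lattice case, \eqref{Galpha} holds with $\alpha=1/\kappa$, so $F$ has the law of $F_h$ along every subsequence. The new form of $q_n$ is valid in each generation $k\le n^{2/3}$ by \eqref{level} and \eqref{profile}. Its tails are controlled by Proposition \ref{p:main} (ii), since $L_\alpha$ has all exponential moments and thus $\G_\alpha(t)\le C\ee^{-t}$.

Lastly, $\sE\,\ee^{-sY}=\exp(-hs^{\kappa-1})$. So ${\cal S}_Y$ has the law of ${\cal S}'_h$, where ${\cal S}'$ is the stable subordinator of index $1-\alpha$. By \eqref{Galpha}, $\sE F_h=\sE[(1-{\cal S}'_h)^{\alpha-1};{\cal S}_h'<1]/\Gamma(\alpha)$. The L\'evy measure of ${\cal S}'$ has tail $z^{\alpha-1}/\Gamma(\alpha)$. By the compensation formula, $\sE F_h$ is the density of $L_{1-\alpha}$ at $h$.\qed

It remains to prove Proposition \ref{p:main}. Section \ref{s:spine} establishes its annealed version, and Section \ref{s:quenched} passes to almost every environment.

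\section{Concave recursions along a spine}\label{s:spine}

Define a probability measure on pairs $(\omega,x)$ by
$$
\Q_k[F]:=\frac12\,\E\sum_{|x|=k}\mu(x)F(\omega,x).
$$
For $j\le k$, let ${\cal C}_j$ be the set of children of $x_j$ which are not on the line of $x$. Let $\Sigma_j$ be the sum of the marks of all the children of $x_j$, and for $j<k$ let $\rho_j:=A(x_{j+1})$. We call {\it slice} $j$ the marks of the children of $x_j$, the choice of $x_{j+1}$ if $j<k$, and the marked subtrees rooted in ${\cal C}_j$.

The usual spinal decomposition (see Lyons \cite{Ly}) reads as follows. Under $\Q_k$ the slices are independent. Those with $j<k$ have a common law, not depending on $k$, with
$$
\Q_k[F(\rho_j,\Sigma_j)]=\E\sum_{i=1}^\nu A_i\,F\Big(A_i,\sum_{l=1}^\nu A_l\Big).
$$
In the last slice, the law of the marks is biased by $(1+\sum_iA_i)/2$. Given the spine and the marks of the children of its vertices, the subtrees rooted in the ${\cal C}_j$ are independent with law $\P$. We write $\Q$ for the law of an infinite sequence of slices of the first kind. Note that $\Q[\rho_0^s]=\ee^{\psi(1+s)}$, and that $\Sigma_k$ under $\Q_k$ is stochastically smaller than $\Sigma_0$ under $\Q$.

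Consider the perpetuity $R:=\sum_{l\ge0}\rho_0\cdots\rho_{l-1}\Sigma_l$. If $\kappa>2$, then $\Q[R]<\infty$. If $\kappa\le2$, then $\Q[\rho_0^{\kappa-1}]=1$, while $\Q[\rho_0^{\kappa-1}\log_+\rho_0]$ and $\Q[\Sigma_0^{\kappa-1}]$ are finite. The theorem of Kesten, Grincevi\v cius and Goldie \cite{Ke,Gr,Go} then gives, in the lattice case as well,
\begin{equation}\label{kesten}
\Q(R>z)\le Cz^{1-\kappa},\qquad z>0 .
\end{equation}
The same bound holds if every $\Sigma_l$ is replaced by $1$. Let
$$
\phi(t):=\begin{cases}t^{\kappa-1},&\kappa<2,\\ t\log(\ee+1/t),&\kappa=2,\\ t,&\kappa>2,\end{cases}
\qquad\qquad f(z):=z\wedge z^{2\eta}.
$$
The function $f$ is concave and increasing, and $\log(1+z)\le Cf(z)$. The above bounds on $R$ and Fact \ref{f:hu} give
\begin{equation}\label{phi}
\Q[f(tR)]\le C\phi(t)\quad(0<t\le2),\qquad\quad \phi(b(\lambda))\asymp\frac1{a(1/\lambda)}\quad(0<\lambda\le\pi).
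\end{equation}

An {\it input} is a pair $(w,\varepsilon)$, where $w\ge0$ is an integrable function of the marked tree and $\varepsilon\in[0,1]$. Write $w(y)$ for the value of $w$ on the subtree rooted at $y$. For $|x|=k$, define
\begin{equation}\label{spinerec}
Y_k:=\sum_{y\in{\cal C}_k}A(y)w(y),\qquad
Y_j:=\sum_{y\in{\cal C}_j}A(y)w(y)+\rho_j\,\frac{\varepsilon+Y_{j+1}}{1+Y_{j+1}}\quad(j<k),
\end{equation}
and $\Phi:=\prod_{j=0}^k(1+Y_j)^{-1}$. There are two basic examples:
\begin{equation}\label{examples}
\Phi=u_\lambda\ \hbox{ for the input }(\beta_\lambda,1-\ee^{-\lambda}),\qquad\quad
\Phi=v_t\ \hbox{ for the input }(tM,0).
\end{equation}
The first is \eqref{rec}. For the second, integrate successively over ${\cal N}(x_k),\dots,{\cal N}(x_0)$ in \eqref{tau}, using
$$
\sE\exp\big(-Y|z+{\cal N}|^2\big)=\frac1{1+Y}\exp\Big(-\frac Y{1+Y}|z|^2\Big).
$$
In the second example, induction also gives $Y_j\le tM(x_j)$.

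For $j<l\le k$, let $Y_j^{[l]}$ be the value given by \eqref{spinerec} when $Y_l$ is replaced by $0$. Put
$$
\Phi_{<l}:=\prod_{j<l}\frac1{1+Y_j^{[l]}},\qquad \Phi_{\ge l}:=\prod_{j=l}^k\frac1{1+Y_j}.
$$
These two variables are independent. The first depends only on the slices $j<l$, and the second has the $\Q_{k-l}$-law of $\Phi$.

\begin{lemma}\label{l:basic}
Let $0<t\le2$.

(i) If two inputs satisfy $\E|w-w'|+|\varepsilon-\varepsilon'|\le t$, then $\Q_k|\log\Phi-\log\Phi'|\le C(k+1)\phi(t)$.

(ii) If $\E(w)+\varepsilon\le t$, then $\Phi\le\Phi_{<l}\Phi_{\ge l}$ and $\Q_k[\Phi_{<l}\Phi_{\ge l}-\Phi]\le Ct^\eta$.

(iii) Under the condition of (ii), $\mathrm{Var}_{\Q_k}(\log\Phi)\le C\sum_{l\le k}\Q_k[Y_l^{1+\eta}\wedge Y_l^{2\eta}]\le C(k+1)\phi(t)$.
\end{lemma}

\pf{Proof:} The function $(\varepsilon+z)/(1+z)$ is nondecreasing and $1$-Lipschitz in each variable. Given the spine and the marks of the children of its vertices, the mean of $|Y_j-Y_j'|$ is therefore at most $t\sum_{l=j}^k\rho_j\cdots\rho_{l-1}\Sigma_l$. This is stochastically smaller than $tR$. By Jensen's inequality and \eqref{phi}, $\Q_k[f(|Y_j-Y_j'|)]\le C\phi(t)$, which gives (i). Comparing with the zero input, we get in the same way, under the condition of (ii),
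$$
\Q_k[f(Y_l)]\le C\phi(t),\qquad \Q_k[Y_l^\eta]\le Ct^\eta .
$$

Next, $0\le Y_j-Y_j^{[l]}\le\rho_j\cdots\rho_{l-1}Y_l$. Writing $L_j:=\log(1+Y_j)$, we obtain
\begin{equation}\label{cut}
0\le L_j-\log(1+Y_j^{[l]})\le\eta^{-1}(\rho_j\cdots\rho_{l-1}Y_l)^\eta .
\end{equation}
The right-hand side has mean at most $C\ee^{(l-j)\psi(p)}t^\eta$. Summing over $j<l$ proves (ii).

Finally, multiply \eqref{cut} by $L_l$. Since $Y_l$ is independent of the slices below $l$, we get
$$
\mathrm{Cov}(L_j,L_l)\le\eta^{-1}\ee^{(l-j)\psi(p)}\,\Q_k[Y_l^\eta L_l],
$$
and this also holds for $j=l$. As $z^\eta\log(1+z)\le C(z^{1+\eta}\wedge z^{2\eta})\le Cf(z)$, (iii) follows.\qed

The function $b$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. In the next three lemmas, $\lambda\to0$, $t:=b(\lambda)$ and $a:=a(1/\lambda)=t/\lambda$. A family or sequence of inputs indexed by $\lambda$ is called {\it admissible} if
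$$
\E|w-tM|+\varepsilon=o(t).
$$
Both families in \eqref{examples} are admissible, by \eqref{square} and Fact \ref{f:hu}.

\begin{lemma}\label{l:exp}
For any admissible family, $\sup_k\Q_k|\Phi-v_t|\to0$, and for all small $\lambda$,
\begin{equation}\label{decay}
\Q_k[\Phi]\le\Q_k\Big[\max_{i\le k}\prod_{j\ne i}\frac1{1+Y_j}\Big]\le C\ee^{-c_3k/a},\qquad k\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{mean}
\sup_k\big|\Q_k[v_t]-\ee^{-k/a}\big|\to0 .
\end{equation}
\end{lemma}

\pf{Proof:} Since $\phi$ is regularly varying of positive index, Lemma \ref{l:basic} (i) and \eqref{phi} give, for every $K$,
\begin{equation}\label{short}
\sup_{k\le Ka}\Q_k|\Phi-v_t|\to0 .
\end{equation}
Let $U_k:=\Q_k[u_\lambda]$. Deleting the factor of the root shows that $U_k$ is nonincreasing in $k$. With $z:=\ee^{-\lambda/2}$, reversibility gives
$$
\sum_{n\ge0}z^nP_{\rt_*,\omega}(X_n=x)=\mu(x)\,z^{|x|+1}u_\lambda(x)/\beta_\lambda .
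$$
Summing over $x$ and adding the term $1/\beta_\lambda$ of $\rt_*$, we must get $1/(1-z)$. We multiply by $\beta_\lambda$ and take expectations:
\begin{equation}\label{mass}
\sum_{k\ge0}\ee^{-\lambda(k+1)/2}\,U_k=\frac12\Big(\frac t{1-z}-1\Big)\sim a .
\end{equation}

Take $l:=\lfloor4a\rfloor$. Since $\lambda a\to0$, \eqref{mass} implies $U_l\le\frac14+o(1)$. By \eqref{short}, $\Q_l[\Phi]\le\frac14+o(1)$ for any admissible family. Under $\Q_l$ we have $\Phi_{\ge l}\to1$ in probability, so Lemma \ref{l:basic} (ii) gives $\Q[\Phi_{<l}]\le1/2$ for small $\lambda$. The spine contains $d:=\lfloor k/l\rfloor$ consecutive blocks of $l$ slices. The products of $(1+Y_j)^{-1}$ over these blocks are bounded by independent copies of $\Phi_{<l}$, and deleting one factor affects at most one block. For $d\ge1$, the middle term of \eqref{decay} is thus at most $d\,2^{1-d}$. This proves \eqref{decay}, which in turn extends \eqref{short} to all $k$.

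By Lemma \ref{l:basic} (ii), $U_{l+k}=\Q[\Phi_{<l}]\,U_k+o(1)$ for the input $(\beta_\lambda,1-\ee^{-\lambda})$, uniformly in all $k$ and $l$. Since $U_0$ and $U_1$ tend to $1$, we get $U_{l+k}=U_lU_k+o(1)$ and $U_{l+1}=U_l+o(1)$. Any subsequential limit of the monotone functions $h\mapsto U_{\lfloor ha\rfloor}$ on $(0,\infty)$ is therefore multiplicative. Its integral equals $1$, by \eqref{mass} and \eqref{decay}. So it is $\ee^{-h}$, and monotonicity makes the convergence uniform. This gives \eqref{mean}.\qed

The next two lemmas describe the fluctuations of $v_t$ around this mean.

\begin{lemma}\label{l:ge2}
Let $\kappa\ge2$ and $V(z):=\E(M^2;M\le z)$. Then $V$ is slowly varying, $b(\lambda)^2\sim\lambda/V(\lambda^{-1/2})$, and $\sup_k\Q_k|v_t-\ee^{-k/a}|\to0$.
\end{lemma}

\pf{Proof:} For $\kappa>2$, the first two assertions are in Fact \ref{f:hu}. Let $\kappa=2$. The tail of $M$ gives $V(z)\asymp\log z$, $V(Kz)-V(z)\le C(1+\log K)$ for $K\ge1$, and $\E[M^2/(1+tM)]=V(1/t)+O(1)$. In particular, $V$ is slowly varying. The function $J(z):=z/\sqrt{1+tz}$ is increasing and subadditive, and $J(z)^2\le t^{p-2}z^p$. By Fact \ref{f:hu} (iii),
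$$
\E\big[(J(B_\lambda/t)-J(M))^2\big]\le t^{p-2}\,\E|B_\lambda/t-M|^p\le C .
$$
Hence \eqref{square} gives $\lambda/t^2\sim\E[J(B_\lambda/t)^2]\sim V(1/t)\sim V(\lambda^{-1/2})$.

For the last assertion, let $f_0(z):=z^{1+\eta}\wedge z^{2\eta}$. For the input $(tM,0)$,
$$
\Q_k[f_0(Y_l)]\le\Q_k[f_0(tM(x_l))]=\tfrac12\E[(M_{k-l}+M_{k-l+1})f_0(tM)]\le\E[M^*f_0(tM^*)].
$$
If $\kappa>2$, then $M^*\in L^2$, and the right-hand side is $o(t)$ by dominated convergence. If $\kappa=2$, the maximal inequality gives $\P(M^*>z)\le\frac2z\E(M;M>z/2)\le Cz^{-2}$, and the right-hand side is $O(t)$. In both cases it is $o(\phi(t))=o(1/a)$. By Lemma \ref{l:basic} (iii), the variance of $\log v_t$ tends to $0$, uniformly in $k\le Ka$. We conclude by Lemma \ref{l:exp}.\qed

\begin{lemma}\label{l:lt2}
Let $\kappa<2$ and $\vartheta:=\kappa-1$. Consider a sequence of pairs $(\lambda,k)$ with $k/a\to h\in(0,\infty)$. Along a subsequence, the $\Q_k$-law of $(v_{mt})_{m\ge1}$ converges to that of $(\prod_j(1+m\xi_j)^{-1})_{m\ge1}$, where $(\xi_j)$ is a Poisson process whose intensity $\Lambda$ satisfies
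\begin{equation}\label{Lambda}
\int_0^\infty\frac{s\xi}{1+s\xi}\,\Lambda(\mathrm d\xi)\asymp s^\vartheta,\qquad s>0 .
\end{equation}
In the non-lattice case, $\Lambda(\mathrm d\xi)=h\frac{\sin\pi\vartheta}\pi\xi^{-\kappa}\d\xi$, and $b(\lambda)^\kappa/\lambda$ has a limit in $(0,\infty)$.
\end{lemma}

\pf{Proof:} By \eqref{phi}, we may assume that $kt^\vartheta\to h'\in(0,\infty)$.

{\it Step 1: each short block contributes a single exponential variable.} Fix an integer $d$, let $l:=\lfloor k/d\rfloor$, and cut the spine into $d$ blocks of $l$ slices and a remainder of at most $d$ slices. Fix $s>0$. By Lemma \ref{l:basic}, $v_{st}$ differs by $o(1)$ in $L^1$ from the product of $d$ independent copies of $\Phi_{<l}$, one for each block, computed with the input $(stM,0)$.

In the first block, put $W_j:=\sum_{y\in{\cal C}_j}A(y)M(y)$. As in \eqref{examples},
$$
\Phi_{<l}=\sE\exp\Big(-st\sum_{j<l}c(x_j)W_j|Z(x_j)|^2\Big)=\frac1{\det(I+st{\bf K})},
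$$
where ${\bf K}$ is the nonnegative definite matrix
$$
{\bf K}(i,i'):=\frac1{\sqrt{c(x_i)c(x_{i'})}}\sum_{i\vee i'\le j<l}c(x_j)W_j,\qquad 0\le i,i'<l .
$$
Let $e_1$ be its trace and $e_2$ the sum of its principal $2\times2$ minors. For nonnegative numbers $z_i$, induction gives $1+\sum z_i\le\prod(1+z_i)\le(1+\sum z_i)\exp(\sum_{i<j}z_iz_j)$. Applied to the eigenvalues, this yields
\begin{equation}\label{rank}
1+ste_1\le1/\Phi_{<l}\le(1+ste_1)\exp(s^2t^2e_2).
\end{equation}
For $i<i'$, the minor with indices $i,i'$ equals $\sum_{i\le j<i'\le j'<l}c(x_j)W_j\,c(x_{j'})W_{j'}/(c(x_i)c(x_{i'}))$. Hence
$$
e_2=\sum_{j<j'<l}\zeta_j\,\zeta_{j,j'},\qquad
\zeta_j:=W_j\sum_{i\le j}\frac{c(x_j)}{c(x_i)},\qquad
\zeta_{j,j'}:=W_{j'}\sum_{j<i\le j'}\frac{c(x_{j'})}{c(x_i)}\le\zeta_{j'} .
$$
The variables $\zeta_j$ and $\zeta_{j,j'}$ depend on disjoint sets of slices, so they are independent. Also $W_j$ is independent of the sum that multiplies it, and $\Q[W_j^\vartheta]\le\Q[\Sigma_j^\vartheta]<\infty$ by Jensen's inequality. So \eqref{kesten} gives $\Q(\zeta_j>z)\le Cz^{-\vartheta}$, and the same bound for $\zeta_{j,j'}$.

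Let $K>1$. The probability that $t\zeta_j>K$ for some $j$ in some block is at most $Ckt^\vartheta K^{-\vartheta}\le CK^{-\vartheta}$. On the complementary event, the sum of $t^2e_2$ over the blocks has expectation at most $Cd\,(lt^\vartheta K^{1-\vartheta})^2\le CK^2/d$. Let $T_1,\dots,T_d$ be the values of $te_1$ in the blocks, which are i.i.d. From \eqref{rank} we get
\begin{equation}\label{blocks}
\lim_{d\to\infty}\limsup_{\lambda\to0}\Q_k\Big|v_{st}-\prod_{i=1}^d\frac1{1+sT_i}\Big|=0 .
\end{equation}

{\it Step 2: the Poisson limit.} Let $d=d(\lambda)$ tend to infinity so slowly that the expectation in \eqref{blocks} tends to $0$ for all rational $s>0$. Apply \eqref{mean} and \eqref{phi} with $st$ in place of $t$. They show that all limit points of $d\,\Q[sT_1/(1+sT_1)]$ lie between $s^\vartheta/C$ and $Cs^\vartheta$, with $C$ independent of $s$.

The measures $d\,\frac\xi{1+\xi}\,\Q(T_1\in\mathrm d\xi)$ therefore have bounded mass. Along a subsequence they converge weakly on $[0,\infty]$. The function $s(1+\xi)/(1+s\xi)$ is continuous on $[0,\infty]$, with values $s$ at $0$ and $1$ at $\infty$, and its integral against the limit is $\asymp s^\vartheta$. Letting $s\to\infty$ and $s\to0$, we see that the limit has no atom at $0$ or $\infty$. Write it as $\frac\xi{1+\xi}\Lambda(\mathrm d\xi)$. Then \eqref{Lambda} holds, and for any positive integers $m_1,\dots,m_n$,
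$$
\Q_k\Big[\prod_{i=1}^nv_{m_it}\Big]\to\exp\Big(-\int\Big(1-\prod_{i=1}^n\frac1{1+m_i\xi}\Big)\Lambda(\mathrm d\xi)\Big).
$$
These are the joint moments of the announced limit. The variables are bounded, so they converge in law.

{\it Step 3: the non-lattice case.} The diagonal entries $\Xi_j:={\bf K}(j,j)$ satisfy $\Xi_j=W_j+\rho_j\Xi_{j+1}$, with $\Xi_l:=0$. So $e_1$ is a partial sum of length $l$ of an affine recursion with i.i.d.\ coefficients. We use the Main Theorem, part (2), of Buraczewski, Damek and Guivarc'h \cite{BDG}, in dimension one. It states that $l^{-1/\vartheta}e_1$ converges to a nondegenerate strictly stable law of index $\vartheta<1$, provided that:
\begin{itemize}
\item $\log\rho_0$ is non-lattice and $\Q[\rho_0^\vartheta]=1$;
\item $\Q[\rho_0^\vartheta\log_+\rho_0]$ and $\Q[W_0^\vartheta]$ are finite;
\item no real $z$ satisfies $W_0+\rho_0z=z$ almost surely.
\end{itemize}
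Only the last condition needs checking. Since $W_0\ge0$ and $\rho_0$ takes values on both sides of $1$, such a $z$ would be $0$. But $W_0$ is not a.s.\ zero, as $\P(\nu\ge2)>0$.

The limit is nonnegative, with Laplace transform $\exp(-c_4s^\vartheta)$, say. For fixed $d$ we thus have $(\Q[\ee^{-sT_1}])^d\to\exp(-c_4h's^\vartheta)$. We choose $d(\lambda)$ in Step 2 slowly enough for this to remain true. Then $\int(1-\ee^{-s\xi})\Lambda(\mathrm d\xi)=c_4h's^\vartheta$, which means that
$$
\Lambda(\mathrm d\xi)=c_5h'\,\frac{\sin\pi\vartheta}\pi\,\xi^{-\kappa}\d\xi,\qquad c_5:=c_4\Gamma(\kappa).
$$
In particular $\Q_k[v_t]\to\ee^{-c_5h'}$, and \eqref{mean} forces $c_5h'=h$. Therefore $t^\kappa/\lambda=at^\vartheta\to1/c_5$. This limit does not depend on the sequence.\qed

The last estimate controls individual values of $D$, uniformly in the generation.

\begin{lemma}\label{l:anti}
We have $\sup_k\Q_k\big[\sup_j\,j\,P_{x,\omega}(D=j)\big]<\infty$.
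\end{lemma}

\pf{Proof:} The characteristic function of $D$ is $\chi=\prod_{j\le k}\chi_{x_j}$. Fix $\theta\in(0,\pi]$, and let $(Y_j)$ solve \eqref{spinerec} for the input $(w_\theta,0)$, where $w_\theta:=c_1P_\omega(\sigma>\lceil1/\theta\rceil)$. By \eqref{rec} with $\lambda=-\ii\theta$, and by \eqref{chi},
$$
\frac1{|\chi_{x_j}(\theta)|}\ge1+\mathrm{Re}\,B_{-\ii\theta}(x_j)
\ge1+\sum_{y\in{\cal C}_j}A(y)w_\theta(y)+\rho_j\big(1-|\chi_{x_{j+1}}(\theta)|\big),
$$
the last term being absent for $j=k$. By induction, $|\chi_{x_j}(\theta)|\le(1+Y_j)^{-1}$. Differentiating the product and using \eqref{chi} again, we get
$$
|\chi'(\theta)|\le\frac C\theta\,\Psi_\theta\,|\log u_\theta|,\qquad \Psi_\theta:=\max_{i\le k}\prod_{j\ne i}\frac1{1+Y_j}\le1 .
$$

Put $z_\theta:=(k+1)/a(1/\theta)$. By Lemma \ref{l:taub}, the inputs $(w_\theta,0)$ are admissible as $\theta\to0$, with $t=\E(w_\theta)\asymp b(\theta)$. So \eqref{decay} and \eqref{phi} give $\Q_k[\Psi_\theta^2]\le C\ee^{-c_6z_\theta}$ for $\theta$ below some $\theta_0$. As $\Psi_\theta$ is nonincreasing in $\theta$, this extends to $(0,\pi]$ after changing the constants. Parts (i) and (iii) of Lemma \ref{l:basic} give $\Q_k[(\log u_\theta)^2]\le C(z_\theta+z_\theta^2)$. By the Cauchy--Schwarz inequality,
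$$
\Q_k\int_0^\pi|\chi'(\theta)|\d\theta\le C\int_0^\pi\big(z_\theta^{1/2}+z_\theta\big)\,\ee^{-c_6z_\theta/2}\,\frac{\mathrm d\theta}\theta .
$$
This is bounded uniformly in $k$ by \eqref{dyadic}, and \eqref{fourier} concludes the proof.\qed

\section{Proof of Proposition \ref{p:main}}\label{s:quenched}

We average over the independent subtrees rooted at generation $r=r_N:=\lceil(\log N)^2\rceil$. A cut at logarithmic height is also used in \cite{PZ,AR,dR}. For $|x|\ge r$, let $x'$ denote $x$ regarded as a vertex of the marked subtree rooted at $x_r$. Functions of $x'$ are computed in that subtree. For instance, $\mu(x)=c(x_r)\mu(x')$.

\begin{lemma}\label{l:avg}
Let $F_N(\omega,x)$ be measurable functions with $|F_N|\le CN$. Then $\P$-a.s., for all large $N$ and all $r\le k\le N$,
$$
\Big|\sum_{|x|=k}\mu(x)F_N(x')-2M_r\,\Q_{k-r}[F_N]\Big|\le N^{-2}.
$$
\end{lemma}

\pf{Proof:} The difference is $\sum_{|y|=r}c(y)\Delta(y)$. Given the first $r$ generations, the $\Delta(y)$ are i.i.d.\ and centered, with $L^p$ norm at most $CN\|M^*\|_p$. By the inequality of von Bahr and Esseen \cite{vBE}, the $p$-th moment of the sum is at most
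$$
CN^p\,\E\sum_{|y|=r}c(y)^p=CN^p\ee^{r\psi(p)}.
$$
This decays faster than any power of $N$. Markov's inequality, a union bound over $k$ and the Borel--Cantelli lemma finish the proof.\qed

The effect of the first $r$ generations is measured by
$$
\delta_N(x):=1\wedge\sum_{j<r,\ j\le|x|}\big(B_{1/N}(x_j)+b(1/N)M(x_j)\big).
$$

\begin{lemma}\label{l:first}
We have $\sup_k\Q_k[\delta_N]\to0$. Moreover, $\P$-a.s.\ for all large $N$,
$$
\sup_k\sum_{|x|=k}\mu(x)\delta_N(x)\le N^{-\eta/4}.
$$
\end{lemma}

\pf{Proof:} The descendants of $y$ in any given generation have $\mu$-mass at most $2c(y)M^*(y)$. Hence the supremum is at most
$$
2\sum_{|y|<r}c(y)\,M^*(y)\,\big(B_{1/N}(y)+b(1/N)M(y)\big)^\eta .
$$
By H\"older's inequality and Fact \ref{f:hu}, the mean of this sum is at most $Cr\,b(1/N)^\eta\le CrN^{-\eta/2}$. This gives the first assertion. For $2^i\le N<2^{i+1}$, the sum only increases if we replace $1/N$ by $2^{-i}$ and $r$ by $r_{2^{i+1}}$. The Borel--Cantelli lemma, applied in $i$, gives the second assertion.\qed

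\begin{lemma}\label{l:transfer}
Fix $K,m\ge1$ and a Lipschitz function $F$ on $[0,1]^{2m}$. For $i\le m$, let $\lambda_i\in(0,K/N]$ and $t_i\in(0,Kb(1/N)]$ be deterministic functions of $N$. Put $F_N:=F(u_{\lambda_1},\dots,u_{\lambda_m},v_{t_1},\dots,v_{t_m})$. Then $\P^*$-a.s.,
$$
\sup_{k\le N}\big|\mu_k[F_N]-\Q_k[F_N]\big|\to0 .
$$
\end{lemma}

\pf{Proof:} By \eqref{spinerec}, $u_\lambda(x')$ and $v_t(x')$ are obtained from $u_\lambda(x)$ and $v_t(x)$ by deleting the first $r$ factors $(1+Y_j)^{-1}$. In the first case, $Y_j=B_{\lambda_i}(x_j)\le KB_{1/N}(x_j)$ by concavity in $\lambda$. In the second case, $Y_j\le t_iM(x_j)$. So $|F_N(x)-F_N(x')|\le C\delta_N(x)$ for $|x|\ge r$, and likewise $|F_N(x)-F(1,\dots,1)|\le C\delta_N(x)$ for $|x|<r$. By Lemma \ref{l:first}, these errors are negligible under both $\mu_k$ and $\Q_k$. This settles the case $k<r$. For $k\ge r$, we apply Lemma \ref{l:avg}, noting that $\Q_k[F_N(x')]=\Q_{k-r}[F_N]$ and that $2M_r/(M_k+M_{k+1})\to1$ uniformly in $k\ge r$.\qed

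\pf{Proof of (i), (iv) and (v).} Part (i) follows from Lemmas \ref{l:transfer} and \ref{l:exp}, since $b(m/N)\le mb(1/N)$.

Lemma \ref{l:transfer} also shows that, on one event of full probability, all the joint moments of $(v_{mb})_{m\ge1}$ under $\mu_k$ and $\Q_k$ differ by $o(1)$, uniformly in $k\le N$. So (v) follows from Lemma \ref{l:lt2}. Indeed, \eqref{Lambda} implies $\int(\xi\wedge1)\Lambda(\mathrm d\xi)<\infty$ and $\int\xi\,\Lambda(\mathrm d\xi)=\infty$, so that $\sum\xi_j<\infty$ and $\Lambda$ has unbounded support.

For (iv), Lemma \ref{l:ge2} gives $a(N)\sim s_N$ and the regular variation. If $b(\lambda)=mb(1/N)$, then $\lambda\sim m^2/N$, and hence $a(1/\lambda)\sim a(N)/m$. The same lemma gives $\sup_k\Q_k[(v_{mb}-\ee^{-mk/a})^2]\to0$. Comparing first and second moments transfers this to $\mu_k$.\qed

\pf{Proof of (ii).} Since $r=o(a)$, the bound is trivial for $k<r$. For $k\ge r$, we have $u_{1/N}(x)\le u_{1/N}(x')$ and $v_b(x)\le v_b(x')$. It remains to apply Lemma \ref{l:avg} and \eqref{decay}.\qed

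\pf{Proof of (iii).} Write $D=D'+\sum_{i<r,\,i\le|x|}(\sigma_{x_i}-1)$, where $D'$ is the variable $D$ of the vertex $x'$, and $D':=0$ if $|x|<r$. Put $m:=N/(4r)$. If $D\ge N/2$, then either $D'\ge N/4$ or one of the other terms is at least $m$. By independence,
$$
\sup_{j\ge N/2}P_{x,\omega}(D=j)\le\sup_{j\ge N/4}P_{x,\omega}(D'=j)+\sum_{i<r,\,i\le|x|}\ \sup_{j\ge m}P_{x_i,\omega}(\sigma_{x_i}-1=j).
$$
By \eqref{mix}, the probabilities in the last sum are nonincreasing in $j$. By Markov's inequality and \eqref{rec}, each term of that sum is therefore at most
$$
\frac2m\,P_{x_i,\omega}\Big(\sigma_{x_i}-1\ge\frac m2\Big)
\le\frac2{m\,(1-\ee^{-1/(8r)})}\ \frac{B_{1/N}(x_i)}{1+B_{1/N}(x_i)}
\le\frac{Cr^2}N\,\delta_N(x).
$$
Let $F_N(x):=N\sup_{j\ge N/4}P_{x,\omega}(D=j)$. We have shown that
$$
N\sup_{j\ge N/2}P_{x,\omega}(D=j)\le F_N(x')\,1_{\{|x|\ge r\}}+Cr^3\delta_N(x).
$$
The $\mu_k$-integral of the first term on the right is bounded, by Lemmas \ref{l:avg} and \ref{l:anti}. That of the second tends to zero, by Lemma \ref{l:first}. This proves (iii) and completes the proof of Proposition \ref{p:main}.\qed

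\end{document}
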